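\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem{rem}[Theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathcal R}

\begin{document}
\title{Stratifications of weakly triangular categories via a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Rui and Song proved that the locally finite dimensional modules over an algebra with an upper finite weakly triangular decomposition form an upper finite fully stratified category. We give a short proof of this theorem, including its refinement by blocks and the resulting highest weight criterion. One dimension count yields both the standard filtrations of projective modules and the exactness of standardization. The proof uses no straightening of basis elements, no induction on the poset and no Ext groups.
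\end{abstract}
\maketitle

\section{Introduction}

We work over an algebraically closed field $\Bbbk$ of any characteristic, and linearity always refers to $\Bbbk$.

In order to study cyclotomic Brauer and Kauffman categories, Gao, Rui and Song \cite{GRS} defined upper finite weakly triangular decompositions of a locally unital algebra $A$. Such a decomposition factors $A$ into three subspaces $A^-$, $A^\circ$, $A^+$, none of which has to be closed under multiplication. This distinguishes it from the triangular decompositions of \cite{BS} and the linear Reedy structures of \cite{DS,DLL}. Their main theorem says that the category $A$-lfdmod of locally finite dimensional modules is an upper finite fully stratified category in the sense of Brundan and Stroppel \cite{BS}. As strata one may take the module categories of certain finite dimensional algebras $\bar A_a$, or their blocks, and one obtains a highest weight category when all $\bar A_a$ are semisimple \cite[Theorems~3.5 and 3.10]{GRS}. We give a simpler proof of all these assertions (see Theorem~\ref{main}). The applications to semisimplicity and categorification in \cite{GRS} are not revisited.

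Let us recall the original argument, which works with a basis of products $yhx$ with $y\in A^-$, $h\in A^\circ$ and $x\in A^+$. A straightening lemma, proved by induction on the poset, rewrites products of basis elements. It gives bases of the ideals attached to upper sets, and then weakly triangular decompositions of the quotient algebras \cite[2.6--2.10]{GRS}. Two explicit isomorphisms are built from these bases, one for the exactness of standardization and one for the filtration of projective modules \cite[3.2, 3.4]{GRS}. The refinement by blocks is then deduced from Ext-orthogonality and the homological criterion for standard flags in \cite{BS}; see \cite[3.9, 3.10]{GRS}. Brundan and Stroppel gave a variant of the proof in the language of triangular bases \cite[Chapter~5]{BS}, and Brundan developed a graded version of that theory \cite{B}.

Our proof replaces these steps by Proposition~\ref{count}. We filter the projective module $A1_a$ by the submodules generated by its weight spaces. It is immediate from the axioms that each summand of $A^-\otimes A^\circ\otimes A^+1_a$ maps onto one layer of this filtration, through a chain of three surjections. The sources and the targets have the same total dimension in each weight, so all the surjections are bijections. The last of the three identifies the layer, and the middle one gives exactness. Since the layers are identified as bimodules, the refinement by blocks only requires multiplication by an idempotent.

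The general framework is not new. The functors and the filtration are those of \cite{GRS,BS}, and go back to the stratifying ideals of Cline, Parshall and Scott \cite{CPS}. Detecting a stratification by comparing dimensions is a familiar idea for finite dimensional algebras; compare \cite{ADL}. Irreducible modules are classified by the usual argument with an extremal weight and an idempotent; compare \cite[\S6.2]{Gr} and \cite{B}. What we add is the observation that one count makes the structure theory of the triangular basis unnecessary. Besides textbook facts on finite dimensional algebras, the only result we quote is Gabriel's criterion for a quotient functor.

Section~2 contains the dimension count. In section~3 we determine the irreducible modules and the strata, and deduce the theorem.

\section{Weakly triangular decompositions}

Let $A=\bigoplus_{i,j\in J}1_iA1_j$ be a locally unital algebra with mutually orthogonal idempotents $1_i$, such that every $1_iA1_j$ is finite dimensional. Fix a partition $I$ of $J$ into finite sets, and put
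\[
\K=\bigoplus_{i\in J}\Bbbk 1_i,\qquad 1_a=\sum_{i\in a}1_i,\qquad A_a=1_aA1_a\qquad(a\in I).
\]
Left modules are assumed to satisfy $V=\bigoplus_i1_iV$. The category $A$-lfdmod consists of those for which all $1_iV$ are finite dimensional. We call $a\in I$ a \emph{weight} of $V$ if $1_aV\ne0$, and similarly for right modules.

\subsection{Standard bimodules}

\begin{Defn}[{\cite[Definition~2.1]{GRS}}]\label{WT}
An \emph{upper finite weakly triangular decomposition} of $A$ consists of a partial order $\preceq$ on $I$ and $\K$-subbimodules $A^-,A^\circ,A^+$ of $A$. Writing $Y_b=A^-1_b$, $H_b=1_bA^\circ1_b$ and $X_b=1_bA^+$, one requires:
\begin{itemize}
\item[(W1)] the set $\{b\in I\mid b\succeq a\}$ is finite for each $a\in I$;
\item[(W2)] $A^\circ=\bigoplus_{b\in I}H_b$;
\item[(W3)] $1_aY_b=X_b1_a=0$ unless $a\preceq b$, and $1_bY_b=X_b1_b=\K1_b$;
\item[(W4)] multiplication $A^-\otimes_\K A^\circ\otimes_\K A^+\to A$ is bijective.
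\end{itemize}
\end{Defn}

Such a decomposition is fixed from now on. For each $a\in I$, multiplication restricts to a bijection
\begin{equation}\label{pbw}
\bigoplus_{b\succeq a}Y_b\otimes_\K H_b\otimes_\K X_b1_a\xrightarrow{\ \sim\ }A1_a .
\end{equation}
Let $A^{\succ a}$ be the ideal generated by all $1_b$ with $b\succ a$, and let a bar denote images in a quotient algebra. Define
\[
M_a=(A/A^{\succ a})\bar1_a,\qquad N_a=\bar1_a(A/A^{\succ a}),\qquad \bar A_a=\bar1_a(A/A^{\succ a})\bar1_a .
\]
Thus $\bar A_a$ is a quotient of the finite dimensional algebra $A_a$, while $M_a$ is an $(A,\bar A_a)$-bimodule and $N_a$ is an $(\bar A_a,A)$-bimodule.

\begin{Lemma}\label{span}
We have $M_a=\bar Y_a\bar H_a$, $N_a=\bar H_a\bar X_a$ and $\bar A_a=\bar H_a$. All weights of $M_a$ and $N_a$ are $\preceq a$.
\end{Lemma}

\begin{proof}
In \eqref{pbw}, the summands with $b\succ a$ map into $A^{\succ a}$, and the remaining one maps onto $Y_aH_a$. This gives the formula for $M_a$, and the one for $N_a$ is its mirror image. The other claims follow from these two by (W3).
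\end{proof}

In particular, the $1_b$ with $b\npreceq a$ annihilate $M_a$ and $N_a$. So $M_a$, $N_a$ and $\bar A_a$ do not change if we factor out all these idempotents, which is how they are defined in \cite{GRS}.

\subsection{Filtrations of projective modules}

Fix $a\in I$. List the elements $b\succeq a$ as $b_1,\dots,b_n$ in such a way that $b_r\succ b_s$ implies $r<s$. Then $b_n=a$, and $A1_a$ has a filtration by $(A,A_a)$-subbimodules
\begin{equation}\label{filt}
0=F_0\subseteq F_1\subseteq\dots\subseteq F_n=A1_a,\qquad F_r=\sum_{s\le r}A1_{b_s}A1_a .
\end{equation}

\begin{Prop}\label{count}
Let $1\le r\le n$ and $b=b_r$.
\begin{itemize}
\item[(1)] $F_r/F_{r-1}\cong M_b\otimes_{\bar A_b}N_b1_a$ as $(A,A_a)$-bimodules.
\item[(2)] The right $\bar A_a$-module $M_a$ and the left $\bar A_b$-module $N_b1_a$ are projective.
\end{itemize}
\end{Prop}

\begin{proof}
Consider the maps
\[
Y_b\otimes_\K H_b\otimes_\K X_b1_a\xrightarrow{\ \alpha\ }
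Y_b\otimes_\K\bar A_b\otimes_\K X_b1_a\xrightarrow{\ \beta\ }
M_b\otimes_{\bar A_b}N_b1_a\xrightarrow{\ \gamma\ }F_r/F_{r-1}.
\]
Here $\alpha$ is induced by $h\mapsto\bar h$, the map $\beta$ sends $y\otimes h\otimes x$ to $\bar yh\otimes\bar x$, and $\gamma$ is multiplication. Every $c\succ b$ precedes $b$ in our list, so $A^{\succ b}1_a\subseteq F_{r-1}$ and $\gamma$ is a well-defined bimodule homomorphism. It is surjective by the definition of $F_r$. The maps $\alpha$ and $\beta$ are surjective by Lemma~\ref{span}.

All three maps commute with left multiplication by $1_i$, for any $i\in J$. Hence
\[
\dim\big(1_iY_b\otimes_\K H_b\otimes_\K X_b1_a\big)\ \ge\ \dim 1_iF_r-\dim1_iF_{r-1}.
\]
When summed over $r$, both sides give the finite number $\dim1_iA1_a$: the left side by \eqref{pbw}, the right side by telescoping. So equality holds for all $r$ and $i$, and $\alpha,\beta,\gamma$ are bijective. For $\gamma$, this is (1).

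We read off (2) from $\beta$, using (W3). Taking $b=a$ gives the first isomorphism below, and multiplying on the left by $1_b$ gives the second:
\[
Y_a\otimes_\K\bar A_a\xrightarrow{\sim}M_a,\ \ y\otimes h\mapsto\bar yh;
\qquad
\bar A_b\otimes_\K X_b1_a\xrightarrow{\sim}N_b1_a,\ \ h\otimes x\mapsto h\bar x .
\]
Thus the two modules are induced from the semisimple algebras $\K1_a$ and $\K1_b$, so they are projective.
\end{proof}

\section{Fully stratified categories}

\subsection{Standardization functors and irreducible modules}

For $W$ in the category $\bar A_a$-fdmod of finite dimensional $\bar A_a$-modules, put
\[
j^a_!W=M_a\otimes_{\bar A_a}W,\qquad j^a_*W=\bigoplus_{b\in I}\Hom_{\bar A_a}(N_a1_b,W).
\]
These $A$-modules are locally finite dimensional, their weights are $\preceq a$ by Lemma~\ref{span}, and
\begin{equation}\label{unit}
1_aj^a_!W=W=1_aj^a_*W .
\end{equation}
Both functors are exact by Proposition~\ref{count}(2). If an $A$-module $V$ has no weight $\succ a$, then it is killed by $A^{\succ a}$, so $1_aV\cong\Hom_A(M_a,V)\cong N_a\otimes_AV$ is an $\bar A_a$-module. For such $V$, tensor-hom adjunction gives
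\begin{equation}\label{adj}
\begin{aligned}
\Hom_A(j^a_!W,V)&\cong\Hom_{\bar A_a}(W,1_aV),\\
\Hom_A(V,j^a_*W)&\cong\Hom_{\bar A_a}(1_aV,W).
\end{aligned}
\end{equation}

Let the finite set $\Lambda_a$ label the irreducible $\bar A_a$-modules $L_a(\lambda)$, with projective covers $P_a(\lambda)$ and injective hulls $I_a(\lambda)$. Put $\Lambda=\bigsqcup_a\Lambda_a$. For $\lambda\in\Lambda_a$, write $\rho(\lambda)=a$ and
\begin{equation}\label{std}
\begin{aligned}
\Delta(\lambda)&=j^a_!P_a(\lambda),&\qquad\bar\Delta(\lambda)&=j^a_!L_a(\lambda),\\
\nabla(\lambda)&=j^a_*I_a(\lambda),&\bar\nabla(\lambda)&=j^a_*L_a(\lambda).
\end{aligned}
\end{equation}

\begin{Lemma}\label{simple}
For $\lambda\in\Lambda_a$, the module $\bar\Delta(\lambda)$ has a unique irreducible quotient $L(\lambda)$. Its greatest weight is $a$, and $1_aL(\lambda)\cong L_a(\lambda)$. Every irreducible $A$-module is isomorphic to $L(\lambda)$ for exactly one $\lambda\in\Lambda$.
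\end{Lemma}

\begin{proof}
The module $\bar\Delta(\lambda)$ is generated by the irreducible $\bar A_a$-module $1_a\bar\Delta(\lambda)=L_a(\lambda)$. So $1_a$ kills every proper submodule, and hence kills their sum. This proves the first two statements, which show that $L(\lambda)$ determines $\lambda$.

By (W1), any irreducible module $L$ has a maximal weight $a$. The nonzero $\bar A_a$-module $1_aL$ contains some $L_a(\lambda)$. By \eqref{adj} there is a nonzero map $\bar\Delta(\lambda)\to L$, so $L\cong L(\lambda)$.
\end{proof}

\subsection{Strata and standard flags}

We recall the relevant notions from \cite[Chapter~3]{BS} for the category $\R=A\text{-lfdmod}$.

\begin{Defn}\label{strat}
An \emph{upper finite stratification} of $\R$ is a map $\pi:\Lambda\to\Omega$ with finite fibers to a poset in which all sets $\{\omega'\mid\omega'\succeq\omega\}$ are finite. Let $\R_{\preceq\omega}$ be the Serre subcategory of modules whose irreducible subquotients $L(\lambda)$ all satisfy $\pi(\lambda)\preceq\omega$, and define $\R_{\prec\omega}$ likewise. The \emph{stratum} at $\omega$ is $\R_{\preceq\omega}/\R_{\prec\omega}$.

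Let $\pi(\lambda)=\omega$, and let $S$ be the image of $L(\lambda)$ in this stratum. The left adjoint of the quotient functor sends $S$ and its projective cover to the \emph{proper standard} and \emph{standard} objects attached to $\lambda$. The right adjoint sends $S$ and its injective hull to the \emph{proper costandard} and \emph{costandard} objects. Given $\varepsilon:\Omega\to\{\pm\}$, let $\Delta_\varepsilon(\lambda)$ be the standard object if $\varepsilon(\omega)=+$, and the proper standard object otherwise.

One calls $\R$ \emph{upper finite fully stratified} if, for every $\varepsilon$ and $\lambda$, some projective object has a finite filtration with top section $\Delta_\varepsilon(\lambda)$ and other sections $\Delta_\varepsilon(\mu)$ with $\pi(\mu)\succeq\pi(\lambda)$. If in addition each stratum is equivalent to $\Bbbk$-fdmod, then $\R$ is an \emph{upper finite highest weight category}.
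\end{Defn}

We treat the two stratifications of \cite{GRS} together. For each $a$, choose a decomposition $\bar A_a=\bigoplus_{\omega\in\Omega_a}\bar A_\omega$ into finitely many two-sided ideals. Order $\Omega=\bigsqcup_a\Omega_a$ by declaring $\omega\prec\omega'$ when $\omega\in\Omega_a$, $\omega'\in\Omega_b$ and $a\prec b$. For $\lambda\in\Lambda_a$, let $\pi(\lambda)$ be the $\omega\in\Omega_a$ for which $L_a(\lambda)$ is an $\bar A_\omega$-module. By (W1), $\pi$ is an upper finite stratification. The decompositions with one summand give $\pi=\rho$, and the block decompositions give the stratification called $\tilde\rho$ in \cite{GRS}.

\begin{Lemma}\label{strata}
Let $\omega\in\Omega_a$ and $V\in\R$.
\begin{itemize}
\item[(1)] $V\in\R_{\prec\omega}$ if and only if all its weights are $\prec a$. Also, $V\in\R_{\preceq\omega}$ if and only if all its weights are $\preceq a$ and $1_aV$ is an $\bar A_\omega$-module.
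\item[(2)] The stratum at $\omega$ is equivalent to $\bar A_\omega$-fdmod, and the four objects attached to $\lambda\in\pi^{-1}(\omega)$ in Definition~\ref{strat} are those in \eqref{std}.
\end{itemize}
\end{Lemma}

\begin{proof}
(1) For irreducible $V$ this follows from Lemma~\ref{simple}, and the stated conditions pass to subquotients. Conversely, if a condition fails for $V$, then a nonzero vector $v$ witnesses the failure: either $v\in1_bV$ for a forbidden $b$, or $v\in1_aV$ is killed by the identity of $\bar A_\omega$. The cyclic module $Av$ has an irreducible quotient. The image of $v$ in it is nonzero, so the condition fails for this irreducible subquotient of $V$.

(2) By (1), $V\mapsto1_aV$ is an exact functor $\R_{\preceq\omega}\to\bar A_\omega\text{-fdmod}$ with kernel $\R_{\prec\omega}$. By (1) and \eqref{unit}, the functors $j^a_!$ and $j^a_*$ send $\bar A_\omega$-fdmod into $\R_{\preceq\omega}$. By \eqref{adj}, they are its left and right adjoints. An exact functor between abelian categories which has a right adjoint with invertible counit induces an equivalence from the quotient by its kernel \cite[III.2, Proposition~5]{Ga}. This applies by \eqref{unit}. Finally, projective covers and injective hulls of $\bar A_\omega$-modules are the same over $\bar A_\omega$ as over $\bar A_a$.
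\end{proof}

\begin{Theorem}[Gao--Rui--Song]\label{main}
Suppose that $A$ has an upper finite weakly triangular decomposition. Then $A$-lfdmod is an upper finite fully stratified category with respect to both $\rho$ and $\tilde\rho$, and its (proper) standard and costandard objects are given by \eqref{std}. If every $\bar A_a$ is semisimple, then it is an upper finite highest weight category with respect to $\tilde\rho$.
\end{Theorem}

\begin{proof}
Let $\pi$ be $\rho$ or $\tilde\rho$, and let $\lambda\in\Lambda_a$. Choose a primitive idempotent $f\in A_a$ with $fL_a(\lambda)\ne0$. Then $A_af$ has irreducible head $L_a(\lambda)$, so its image $N_af=\bar A_a\bar f$ is isomorphic to $P_a(\lambda)$.

Multiply \eqref{filt} on the right by $f$. By Proposition~\ref{count}(1), we obtain a finite filtration of the projective module $Af$ with sections
\[
M_b\otimes_{\bar A_b}N_bf=j^b_!(N_bf),\qquad b\succeq a .
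\]
The top section is $j^a_!(N_af)\cong\Delta(\lambda)$. Each $N_bf$ is a summand of $N_b1_a$, so it is finite dimensional, and it is projective by Proposition~\ref{count}(2). Hence the other sections are finite direct sums of modules $\Delta(\mu)$ with $\rho(\mu)\succ a$, and therefore with $\pi(\mu)\succ\pi(\lambda)$.

For $\mu\in\Lambda_b$, apply the exact functor $j^b_!$ to a composition series of the $\bar A_{\pi(\mu)}$-module $P_b(\mu)$. This filters $\Delta(\mu)$ by modules $\bar\Delta(\nu)$ with $\pi(\nu)=\pi(\mu)$, with $\bar\Delta(\mu)$ on top. Given $\varepsilon$, refine in this way every section $\Delta(\mu)$ of $Af$ with $\varepsilon(\pi(\mu))=-$. By Lemma~\ref{strata}(2), the result is the filtration required in Definition~\ref{strat}.

If every $\bar A_a$ is semisimple, its blocks are matrix algebras over $\Bbbk$. Each stratum for $\tilde\rho$ is then equivalent to $\Bbbk$-fdmod, again by Lemma~\ref{strata}(2).
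\end{proof}

\begin{rem}
The reciprocity formula used in \cite{GRS} to pass from $\rho$ to $\tilde\rho$ is now a by-product. Since $fAf$ is local, $Af$ is the projective cover of $L(\lambda)$. For $\mu\in\Lambda_b$, the number of sections $\Delta(\mu)$ in the flag of $Af$ constructed above is
\[
\dim\Hom_{\bar A_b}(N_bf,L_b(\mu))=\dim f\bar\nabla(\mu)=[\bar\nabla(\mu):L(\lambda)] .
\]
\end{rem}

\begin{thebibliography}{GRS}

\bibitem[ADL]{ADL} I.~\'Agoston, V.~Dlab and E.~Luk\'acs, \emph{Stratified algebras}, C. R. Math. Acad. Sci. Soc. R. Can. \textbf{20} (1998), 22--28.

\bibitem[B]{B} J.~Brundan, \emph{Graded triangular bases}, arXiv:2305.05122.

\bibitem[BS]{BS} J.~Brundan and C.~Stroppel, \emph{Semi-infinite highest weight categories}, Mem. Amer. Math. Soc. \textbf{293} (2024), no.~1459; arXiv:1808.08022.

\bibitem[CPS]{CPS} E.~Cline, B.~Parshall and L.~Scott, \emph{Stratifying endomorphism algebras}, Mem. Amer. Math. Soc. \textbf{124} (1996), no.~591.

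\bibitem[D\v S]{DS} G.~Dalezios and J.~\v S\v tov\'\i\v cek, \emph{Linear Reedy categories, quasi-hereditary algebras and model structures}, arXiv:2409.06823.

\bibitem[DLL]{DLL} Z.~Di, L.~Li and L.~Liang, \emph{Representations of generalized linear Reedy categories and abelian model structures}, arXiv:2601.01187.

\bibitem[Ga]{Ga} P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France \textbf{90} (1962), 323--448.

\bibitem[GRS]{GRS} M.~Gao, H.~Rui and L.~Song, \emph{Representations of weakly triangular categories}, arXiv:2012.02945 (2020). Statement numbers refer to the arXiv version.

\bibitem[Gr]{Gr} J.~A.~Green, \emph{Polynomial representations of $GL_n$}, Lecture Notes in Math. \textbf{830}, Springer, 1980.

\end{thebibliography}
\end{document}
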